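# A short proof that virtual cycle parameters are virtual centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Keen proved that, in a dynamically natural slice of generalized Nevanlinna functions, every parameter at which the free asymptotic value is a prepole lies on the boundary of a shell component. We give a short proof from textbook complex analysis, using neither Nevanlinna's asymptotic theory nor quasiconformal maps. The underlying local theorem holds for any holomorphic family of meromorphic functions in which the asymptotic value stays away from the other singular values.

## 1. The theorem and earlier proofs

A family $f_\lambda$ of transcendental meromorphic functions is *holomorphic* if $(\lambda,z)\mapsto f_\lambda(z)$ is a holomorphic map into $\widehat{\mathbb C}$. The *singular values* of a function are its critical and asymptotic values and their limit points.

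The class $\mathcal M_{p,q,r}$ consists of the maps $P\circ g\circ Q$ whose asymptotic values are all finite. Here $P,Q$ are polynomials of degrees $p,q$, and $g$ is meromorphic with no critical points and $r$ asymptotic values, counted with multiplicity.

A *dynamically natural slice* is a holomorphic family in this class over a domain $\Lambda\subset\mathbb C$, with a marked *free* asymptotic value $v_\lambda$, satisfying conditions (a)–(f) of [CK, §2.2]. We need only the following parts of (a), (b) and (d).

* **(S1)** The singular values in $\mathbb C$ are given by finitely many holomorphic functions of $\lambda$, one of which is $v_\lambda$. They do not collide, since parameters where the number of singular values drops are removed from $\Lambda$.
* **(S2)** The free value bifurcates somewhere in $\Lambda$. In particular, no relation $f_\lambda^n(v_\lambda)=\infty$ holds on all of $\Lambda$.
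* **(S3)** Some of these singular values, including all the critical ones, are *dynamically fixed*: each is attracted to an attracting or parabolic cycle whose multiplier does not depend on $\lambda$. The behavior of the others is controlled by that of $v_\lambda$.

Thus $v_\lambda$ alone governs bifurcations in the slice. The *shell components* are the connected components of the set of parameters at which $v_\lambda$ is attracted to an attracting cycle that attracts no dynamically fixed value. A boundary point of a shell component is a *virtual center* if the multiplier tends to $0$ along some sequence in the component converging to that point.

A parameter $\lambda^*$ is a *virtual cycle parameter of order* $k\ge2$ if $f_{\lambda^*}^{k-1}(v_{\lambda^*})=\infty$. Its *virtual cycle* is $v_{\lambda^*},f_{\lambda^*}(v_{\lambda^*}),\dots,\infty$. The main result of [CK] is the following (Theorem B there, with the corresponding half of Corollary B).

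**Theorem B (Chen–Keen).** *In a dynamically natural slice of $\mathcal M_{p,q,r}$, every virtual cycle parameter of order $k$ lies on the boundary of a shell component of period $k$, and is a virtual center of that component.*

### Earlier proofs

Keen and Kotus [KK] treated the family $\lambda\tan z$. Fagella and Keen [FK] introduced the slices and proved the converse statement, that finite virtual centers are virtual cycle parameters.

Chen and Keen use Nevanlinna's description of tracts and Julia rays, uniformly in $\lambda$, to find a sector common to the tracts of all nearby maps. They then estimate the hyperbolic metric of the tract and construct a scalloped region that $f_\lambda^k$ maps into itself.

The best previous result I know is the Accessibility Theorem of Astorg, Benini and Fagella [ABF1, Theorem B]. At any non-persistent virtual cycle it gives a path of parameters carrying attracting cycles whose multipliers tend to $0$. It applies to *natural families* with finitely many singular values, that is, families $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$ with $\varphi_\lambda,\psi_\lambda$ quasiconformal and holomorphic in $\lambda$. This route to Theorem B has three ingredients:

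1. The maps $\varphi_\lambda,\psi_\lambda$ are constructed using the Bers–Royden extension theorem for holomorphic motions.
2. The path is found by proving that the map $\lambda\mapsto\psi_\lambda^{-1}(f_\lambda^{k-1}(v_\lambda))$, in general not holomorphic, is a branched cover.
3. A trapping disc is controlled by quasiconformal distortion estimates and an estimate for the Riemann map of the tract.

The later papers [ABF2, ABF3] also work with natural families.

### What is new

We keep the strategy of [KK, CK, ABF1]: steer the orbit of $v_\lambda$ deep into a tract and find a region that maps into itself. Following one curve in the tract, and playing the exponential against the Riemann map, are ideas from [ABF1].

The new point is that the tract can be followed in a *conformal* coordinate that depends holomorphically on $\lambda$. This needs no hypothesis on the tracts of nearby maps, because Hurwitz's theorem forces the tract to persist. This observation replaces ingredient 1. It reduces ingredient 2 to Rouché's theorem, and ingredient 3 to Koebe's theorem. The result assumes neither finitely many singular values nor a natural family.

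**Theorem 1.** *Let $f_\lambda$ be a holomorphic family and $v_\lambda\in\mathbb C$ a holomorphic function, both defined for $\lambda$ near $\lambda^*\in\mathbb C$. Let $k\ge2$, and assume:*

**(i)** *$v_{\lambda^*}$ is an asymptotic value of $f_{\lambda^*}$, and for some $\delta>0$ no $f_\lambda$ has a singular value in $\{0<|z-v_\lambda|<\delta\}$;*

**(ii)** *$f_\lambda^{k-1}(v_\lambda)=\infty$ holds at $\lambda^*$, but not identically near $\lambda^*$.*

*Then there is a real-analytic path $\lambda(t)$, $t\ge t_0$, along which $v_\lambda$ is attracted to an attracting cycle of exact period $k$. As $t\to\infty$, the parameter tends to $\lambda^*$, the cycle tends to the virtual cycle, and its multiplier tends to $0$.*

Multiple poles and critical points on the orbit are allowed, and no transversality (the subject of [CJK]) is needed. The theorem of [ABF1] also covers $v_{\lambda^*}=\infty$. That case does not occur in $\mathcal M_{p,q,r}$ and is not treated here.

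## 2. Three textbook facts

Write $D(a,R)$ for the open disc with center $a$ and radius $R$. Put $\mathbb D=D(0,1)$, $\mathbb D^*=\mathbb D\setminus\{0\}$ and $\mathbb H=\{\operatorname{Re}w>0\}$.

**(F1) Logarithmic tracts** ([N, Ch. XI]; see also [FK, §2]). If a meromorphic function $f$ has no singular value in $\mathbb D^*$, then $f:f^{-1}(\mathbb D^*)\to\mathbb D^*$ is a covering. If moreover $0$ is an asymptotic value, then some component, called a *tract*, is a universal cover. It is the image of a univalent map $h:\mathbb H\to\mathbb C$ with $f(h(w))=e^{-w}$ and $h(t)\to\infty$ as $t\to+\infty$.

**(F2) Dependence on parameters** [CL, Ch. 1, §8]. Consider an initial value problem whose right side and initial value are holomorphic in all variables, including a parameter. If the solution for one parameter continues along a compact path, so do the solutions for nearby parameters. They are jointly holomorphic in the parameter and the independent variable.

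**(F3) Koebe's theorem** [P, §1.3]. If $\phi:\mathbb H\to\mathbb C$ is univalent and $t\ge1$, then
$$\phi(D(t,1))\supset D\big(\phi(t),\tfrac14|\phi'(1)|\,t^{-3}\big).$$
Indeed, the distortion theorem for $\zeta\mapsto\phi\big(\frac{1+\zeta}{1-\zeta}\big)$ at $\zeta=\frac{t-1}{t+1}$ gives $|\phi'(t)|\ge|\phi'(1)|\,t^{-3}$. Now apply the one-quarter theorem on $D(t,1)$.

## 3. Proof of Theorem 1

**Normalization.** The point $v_{\lambda^*}$ is a prepole, so it is not periodic. After shrinking $\delta$ and the parameter neighborhood, the first $k-1$ images of $D(v_\lambda,\delta)$ under $f_\lambda$ are therefore defined and miss that disc. Conjugate by $z\mapsto(z-v_\lambda)/\delta$. Then $v_\lambda=0$, there are no singular values in $\mathbb D^*$, and
$$f_\lambda^j(\mathbb D)\cap\mathbb D=\emptyset\qquad(1\le j\le k-1).\tag{1}$$
Hence $u_\lambda=1/f_\lambda^{k-1}$ is holomorphic and bounded by $1$ on $\mathbb D$. The Schwarz lemma gives
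$$|u_\lambda(z)-u_\lambda(0)|\le2|z|.\tag{2}$$
By (ii), $\lambda\mapsto u_\lambda(0)$ has a zero of finite order $d\ge1$ at $\lambda^*$. After a local conformal change of parameter, $\lambda^*=0$ and $u_\lambda(0)=\lambda^d$.

**Step 1: the tract persists.** Let $h_0$ be the map given by (F1) for $f_0$. Since $f_0'(h_0(1))\ne0$, there is a holomorphic function $b(\lambda)$ on some disc $D(0,2\varepsilon)$ with $b(0)=h_0(1)$ and $f_\lambda(b(\lambda))=e^{-1}$. Lifting $e^{-w}$ through the covering $f_\lambda$ gives a unique holomorphic $h_\lambda:\mathbb H\to\mathbb C$ with
$$f_\lambda(h_\lambda(w))=e^{-w},\qquad h_\lambda(1)=b(\lambda).\tag{3}$$
This lift avoids the poles and critical points of $f_\lambda$, and it solves $h'=-e^{-w}/f_\lambda'(h)$. By (F2), $h_\lambda(w)$ is holomorphic on $D(0,2\varepsilon)\times\mathbb H$.

*Every $h_\lambda$ is univalent.* Suppose $h_\lambda$ takes the same value at two distinct points. By (3) they differ by $2\pi in$ for some integer $n\ne0$, and uniqueness of lifts gives $h_\lambda(w+2\pi in)\equiv h_\lambda(w)$. So $\lambda$ is a zero of one of the holomorphic functions
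$$\lambda\mapsto h_\lambda(1+2\pi in)-h_\lambda(1),\qquad n\in\mathbb Z\setminus\{0\}.$$
None of these vanishes at $0$, so $h_\lambda$ is univalent for all but countably many $\lambda$. Thus every $h_\lambda$ is a nonconstant, locally uniform limit of univalent maps, and is univalent by Hurwitz's theorem.

**Step 2: the path.** By (1) and (3), $h_\lambda$ omits $\mathbb D$. So $H_\lambda=1/h_\lambda$ is univalent, with $0<|H_\lambda|\le1$. Since $D(0,2\varepsilon)\times\mathbb H$ is simply connected, we can write $H_\lambda(w)=K(\lambda,w)^d$ with $K$ holomorphic. Harnack's inequality for $-\log|K(\cdot,t)|$ gives
$$\max_{|\lambda|\le\varepsilon}|K(\lambda,t)|\le|K(0,t)|^{1/3}.\tag{4}$$
The right side tends to $0$ as $t\to+\infty$, because $h_0(t)\to\infty$. By Rouché's theorem, for large $t$ the equation
$$\lambda=K(\lambda,t)$$
has exactly one root $\lambda(t)$ in $D(0,\varepsilon)$, and this root is simple. It is real-analytic in $t$ by the implicit function theorem, and it tends to $0$ by (4). Taking $d$-th powers,
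$$u_\lambda(0)=H_\lambda(t)\qquad\text{for }\lambda=\lambda(t).\tag{5}$$

**Step 3: the cycle.** Put $c=\frac18\min_{|\lambda|\le\varepsilon}|H_\lambda'(1)|>0$. Let $t$ be large, $\lambda=\lambda(t)$ and $R=ct^{-3}$. If $|z|<R$, then (2) and (5) give
$$|u_\lambda(z)-H_\lambda(t)|<2R\le\tfrac14|H_\lambda'(1)|\,t^{-3}.$$
By (F3), $u_\lambda(z)=H_\lambda(w)$ for some $w\in D(t,1)$. This says that $f_\lambda^{k-1}(z)=h_\lambda(w)\in\mathbb C$, so $f_\lambda^k(z)=e^{-w}$ by (3). Therefore $f_\lambda^k$ is holomorphic on $D(0,R)$, and
$$|f_\lambda^k|<e^{1-t}\quad\text{on }D(0,R).\tag{6}$$

By Cauchy's estimate, on the closed disc $|z|\le R/2$ we have
$$|(f_\lambda^k)'|\le\kappa(t):=\frac{2e^{1-t}}{R}=\frac2c\,t^3e^{1-t}\longrightarrow0.$$
Once $\kappa(t)<1$, (6) shows that $f_\lambda^k$ maps this closed disc into itself, and it is a contraction there. Its fixed point $a(t)$ attracts $v_\lambda=0$, has multiplier of modulus at most $\kappa(t)$, and has exact period $k$ by (1). Since $a(t)\to0$ and $\lambda(t)\to0$, the cycle tends to the virtual cycle. $\qquad\blacksquare$

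## 4. Proof of Theorem B

Let $\lambda^*\in\Lambda$ be a virtual cycle parameter of order $k$.

**Theorem 1 applies.** Hypothesis (i) holds near every parameter, by (S1).

For (ii), put $G_n(\lambda)=f_\lambda^n(v_\lambda)$ where this is defined. The first $G_n$ that takes the value $\infty$ is defined on all of $\Lambda$, and is not identically $\infty$ by (S2). Theorem 1, applied at one of its poles, gives a parameter $\lambda_1$ at which every $G_n$ is finite. By induction, each $G_n$ is then a meromorphic function on a connected open set containing $\lambda_1$, namely the domain of $G_{n-1}$ minus its discrete set of poles. Since $G_{k-1}(\lambda_1)\ne\infty$, the identity theorem gives (ii) at $\lambda^*$.

**The path lies in a shell component.** Let $\lambda(t)\to\lambda^*$ be the path from Theorem 1, and let $\rho(t)\to0$ be the multiplier of its cycle.

No dynamically fixed value of $f_{\lambda^*}$ lies on the virtual cycle, because by (S3) its orbit never reaches $\infty$. By continuity, for large $t$ the attracting cycle contains no dynamically fixed value. In particular it contains no critical value, so $\rho(t)\ne0$. Hence $\rho(t)$ eventually differs from each of the finitely many constant multipliers in (S3), and the cycle attracts no dynamically fixed value.

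A tail of the path, being connected, therefore lies in a single shell component $\Omega$ of period $k$. Since $v_{\lambda^*}$ is a prepole, $\lambda^*\notin\Omega$. So $\lambda^*\in\partial\Omega$, and it is accessible from $\Omega$ along $\lambda(t)$. As $\rho(t)\to0$, it is a virtual center of $\Omega$. $\qquad\blacksquare$
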